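\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}

\title[The Hartree equation on compact four-manifolds]{A short proof of global wellposedness for the Hartree equation on compact four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Pierfelice on global wellposedness in the energy space for the Schr\"odinger equation with nonlinearity $((1-\Delta)^{-\alpha}|u|^2)u$, where $\alpha>1/2$ on an arbitrary compact four-manifold and $\alpha>0$ on the sphere. Both cases follow from one summability estimate for the nonlinearity evaluated on free solutions. On the sphere, neither microlocal analysis nor Strichartz estimates are used.
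\end{abstract}

\maketitle

\section{Introduction}

After the work of Bourgain \cite{B} on tori, the Cauchy problem for nonlinear Schr\"odinger equations on compact manifolds was studied by Burq, G\'erard and Tzvetkov, first through Strichartz estimates with loss \cite{BGT1}, then through estimates on products of eigenfunctions (\cite{BGT2}, \cite{BGT3}). These methods reach the energy space in dimensions two and three. In dimension four they solve the cubic equation in $H^s$ for $s>3/2$ in general and for $s>1$ on the sphere, so that the conservation laws do not suffice to continue the solutions.

G\'erard and Pierfelice \cite{GP} showed that the energy space can be reached if the potential $|u|^2$ is smoothed. They considered the Hartree equation
\begin{equation}\label{H}
i\partial_tu+\Delta u=\big((1-\Delta)^{-\alpha}|u|^2\big)u,\qquad u(0)=u_0 .
\end{equation}
Our aim is a simpler proof of their main result, \cite[Theorem 1]{GP}, which is the first assertion below.

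\begin{theorem}[G\'erard--Pierfelice]\label{main}
Let $M$ be a compact Riemannian four-manifold without boundary. Assume that $\alpha>1/2$, or that $M$ is the standard sphere $\Sp^4$ and $\alpha>0$. Then there is a subspace $X$ of $C(\R,H^1(M))$ in which \eqref{H} has exactly one solution for each $u_0\in H^1(M)$.

Moreover, for every $T>0$, the map $u_0\mapsto u\in C([-T,T],H^1(M))$ is Lipschitz on bounded subsets of $H^1(M)$.
\end{theorem}

The difficult case is the sphere with $\alpha$ small. In \cite{GP}, spherical harmonics are microlocalized, their equation is factorized into an evolution equation in one coordinate, and the endpoint semiclassical Strichartz estimate is applied in three transverse variables. A case analysis then gives a quadrilinear estimate for free solutions. This is transferred to the spaces $X^{s,b}$, interpolated to lower $b$ below $1/2$, and summed over four frequency and four modulation scales. G\'erard and M\'ehats \cite{GM} follow the same scheme on $\Sp^2$, and we know of no other proof on $\Sp^4$.

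Our proof goes through the following estimate. Set
$$S(t)=e^{it\Delta},\qquad K=(1-\Delta)^{-\alpha},\qquad N(f_1,f_2,f_3)=K(f_1\overline{f_2})f_3 .$$
Since $H^1\subset L^4$ and $K$ is bounded on $L^2$, the map $N$ is bounded from $(H^1)^3$ to $L^{4/3}\subset H^{-1}$. For $f_1,f_2,f_3\in H^1$ we can therefore define, in $H^{-1}$,
\begin{gather*}
F(t)=S(-t)N\big(S(t)f_1,S(t)f_2,S(t)f_3\big),\\
F_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ijt}F(t)\,dt,\qquad j\in\Z .
\end{gather*}
We shall show that, for some \emph{finite} $p\geq2$,
\begin{equation}\label{key}
\Big(\sum_{j\in\Z}\|F_j\|_{H^1}^p\Big)^{1/p}\leq C\,\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_{H^1}.
\end{equation}

In Section 2 we deduce Theorem \ref{main} from \eqref{key}. Integration in time divides the $j$-th coefficient by $j$, which turns $\ell^p$ into $\ell^1$. The iteration therefore closes in a space of absolutely convergent sums of modulated free solutions. Such superpositions are the basis of the usual transference principle (see \cite[Section 2.6]{T} and \cite[Section 2.1]{GP}). Taking them as the definition of the space makes the $X^{s,b}$ theory unnecessary.

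In Section 3 we prove \eqref{key}. For $\alpha>1/2$ it follows directly from the linear Strichartz estimate of \cite{BGT1}; a remark in \cite{GP} already notes that this case does not require Bourgain spaces. On the sphere, the main point is that $e^{s\Delta}$ is an average of rotations, and rotations preserve the degree of a spherical harmonic. This is the spherical form of the familiar Euclidean device of writing a convolution as an average of translations. It reduces the nonlocal estimate, with no distinction of cases, to the bound on a product of two spherical harmonics found in \cite{BGT3}. We reprove that bound from the Funk--Hecke formula and one integration by parts. The closest precedent for this step is the work of Deng, Zhang and Zhao \cite{DZZ}, who obtain the sharp bilinear bound on $\Sp^3$ by decomposing tensor products of representations, and point out that their approach extends to all spheres. The final counting argument is adapted from \cite{BGT2} and \cite{GP}. On the sphere, apart from $H^1\subset L^4$, the only estimates we quote are the classical bounds for Gegenbauer polynomials and for sums of two squares.

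We do not consider the other results of \cite{GP}, on $H^s$ with $s\neq1$, on Zoll manifolds and on quadratic nonlinearities. Throughout, $A\lesssim B$ means $A\leq CB$, with $C$ depending only on $M$ and on the fixed exponents.

\section{Wellposedness via a summability estimate}

This section is devoted to the following implication.

\begin{theorem}\label{abstract}
Let $M$ be a compact four-manifold and $\alpha>0$. If \eqref{key} holds for some $p\in[2,\infty)$, then the conclusions of Theorem \ref{main} hold.
\end{theorem}

\subsection{Local wellposedness in the energy space}

A function $u\in C([-T,T],H^1)$ solves \eqref{H} in the sense of distributions if and only if
$$u=\Phi(u):=S(t)u_0-i\DD(u,u,u),$$
where
$$\DD(u_1,u_2,u_3)(t)=\int_0^tS(t-s)N\big(u_1(s),u_2(s),u_3(s)\big)\,ds$$
and the integral is taken in $H^{-1}$.

For a compact interval $I$, let $X_I$ be the space of functions on $I$ of the form
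\begin{equation}\label{atoms}
u(t)=\sum_{\omega\in\R}e^{i\omega t}S(t)g_\omega,\qquad \sum_{\omega\in\R}\|g_\omega\|_{H^1}<\infty .
\end{equation}
The norm of $u$ is the infimum of the last sum over all representations. Thus $X_I$ is the quotient of $\ell^1(\R,H^1)$ by the kernel of a bounded map into $C(I,H^1)$. It is a Banach space, continuously embedded in $C(I,H^1)$. Neither restriction to a subinterval nor translation in time increases the norm. We write $X_T=X_{[-T,T]}$. We let $X$ be the space of functions $u$ on $\R$ such that each time is interior to some interval $I$ with $u|_I\in X_I$.

\begin{lemma}\label{scalar}
Let $\lambda\in\R$ and $T>0$. On $[-T,T]$, the function $\phi_\lambda(t)=\int_0^te^{i\lambda s}ds$ can be written as $\sum_\omega c_\omega e^{i\omega t}$ with $\sum_\omega|c_\omega|\lesssim\min(T,|\lambda|^{-1})$.
\end{lemma}

\begin{proof}
If $|\lambda|T\geq1$, write $\phi_\lambda(t)=(e^{i\lambda t}-1)/(i\lambda)$. Otherwise, observe that $\psi(s)=T^{-1}\phi_\lambda(Ts)$ satisfies $|\psi|\leq1$ and $|\psi'|\leq1$ on $[-1,1]$. By reflection, it extends to a Lipschitz function of period $4$ with the same bounds. By Parseval's identity and the Cauchy--Schwarz inequality, the $\ell^1$ norm of its Fourier coefficients is at most an absolute constant.
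\end{proof}

\begin{lemma}\label{duhamel}
Assume \eqref{key}. Then, for $0<T\leq1$,
$$\|\DD(u_1,u_2,u_3)\|_{X_T}\lesssim T^{1/p}\,\|u_1\|_{X_T}\|u_2\|_{X_T}\|u_3\|_{X_T}.$$
\end{lemma}

\begin{proof}
First let $u_\nu(t)=e^{i\omega_\nu t}S(t)f_\nu$, and put $\omega=\omega_1-\omega_2+\omega_3$. The Fourier series of $F$ converges in $L^2([-\pi,\pi],H^{-1})$, hence
$$\DD(u_1,u_2,u_3)(t)=S(t)\int_0^te^{i\omega s}F(s)\,ds=\sum_{j\in\Z}\phi_{j+\omega}(t)\,S(t)F_j .$$
The conjugate exponent $p'$ is larger than $1$, so
$$\sum_{j\in\Z}\min(T,|j+\omega|^{-1})^{p'}\lesssim T^{p'-1}$$
uniformly in $\omega$. Lemma \ref{scalar}, H\"older's inequality and \eqref{key} give
$$\|\DD(u_1,u_2,u_3)\|_{X_T}\lesssim\sum_j\min(T,|j+\omega|^{-1})\|F_j\|_{H^1}\lesssim T^{1/p}\prod_{\nu=1}^3\|f_\nu\|_{H^1}.$$
In general, expand each $u_\nu$ as in \eqref{atoms}. Since $\DD$ is continuous from $C([-T,T],H^1)^3$ to $C([-T,T],H^{-1})$, it can be applied term by term. By the bound just proved, the resulting triple series converges absolutely in $X_T$. Taking the infimum over the representations gives the lemma.
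\end{proof}

Let $\|u_0\|_{H^1}\leq R$. By Lemma \ref{duhamel} and trilinearity, there is $T=T(R)>0$ such that $\Phi$ maps the closed ball of radius $2R$ of $X_T$ into itself, with Lipschitz constant $1/2$. Its fixed point solves \eqref{H} on $[-T,T]$, and depends on $u_0$ with Lipschitz constant $2$.

Uniqueness holds without any restriction on size. Let $u,v$ be two solutions on an open interval, both locally in the spaces $X_I$. If they agree at some time, which we translate to $0$, then for small $\tau>0$
$$\|u-v\|_{X_\tau}\lesssim\tau^{1/p}\big(\|u\|_{X_\tau}+\|v\|_{X_\tau}\big)^2\|u-v\|_{X_\tau}.$$
The norms of $u$ and $v$ stay bounded as $\tau\to0$, so $u=v$ near that time. The set of times where $u=v$ is thus open and closed. In particular, \eqref{H} has at most one solution in $X$.

\subsection{Conservation laws and global existence}

The sum of the mass and the energy,
$$E(f)=\|f\|_{H^1}^2+\frac12\int_MK(|f|^2)\,|f|^2\,dx,$$
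is continuous on $H^1$ and bounded on bounded sets. Since $K$ is a positive operator, $E(f)\geq\|f\|_{H^1}^2$.

We check by Galerkin approximation that the local solution $u$ conserves $E$. Let $\Pi_k=\mathbf 1_{[0,k]}(-\Delta)$. These projectors have norm at most $1$ on $X_T$, and they tend strongly to the identity there, by dominated convergence in \eqref{atoms}. Hence $\Pi_k\Phi$ is a contraction of the same ball as $\Phi$. Its fixed point $v_k$ solves the ordinary differential equation
$$i\partial_tv_k+\Delta v_k=\Pi_kN(v_k,v_k,v_k),\qquad v_k(0)=\Pi_ku_0,$$
in the range of $\Pi_k$. Taking the imaginary part of the scalar product with $v_k$, and the real part of the scalar product with $\partial_tv_k$, we get $E(v_k(t))=E(\Pi_ku_0)$. Moreover $u-v_k=(1-\Pi_k)u+\Pi_k(\Phi(u)-\Phi(v_k))$, so that
$$\|u-v_k\|_{X_T}\leq2\|(1-\Pi_k)u\|_{X_T}\longrightarrow0 .$$
Therefore $E(u(t))=E(u_0)$ on $[-T,T]$.

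Now choose $R$ with $R^2>E(u_0)$. The local construction can be restarted at the times $\pm T/2,\pm T,\pm3T/2,\dots$, always with the same $T=T(R)$. By uniqueness the solutions agree on the overlaps, and they define a global solution in $X$. One value of $R$ serves for a bounded set of data, so the local Lipschitz bound can be iterated as well. This proves Theorem \ref{abstract}.\qed

\section{Multilinear estimates for free solutions}

We now prove \eqref{key} in the two cases of Theorem \ref{main}.

\subsection{The estimate on an arbitrary four-manifold}

We use the Strichartz estimate of \cite[Theorem 1]{BGT1}, which in dimension four states that
\begin{equation}\label{str}
\|S(t)f\|_{L^r([-\pi,\pi],L^q(M))}\lesssim\|f\|_{H^{1/r}(M)},\qquad \frac1r+\frac2q=1,\quad r\geq2 .
\end{equation}
Only $r>2$ will be needed.

\begin{proposition}\label{general}
If $\alpha>1/2$, then \eqref{key} holds for some $p\in[2,\infty)$.
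\end{proposition}

\begin{proof}
Fix $\beta$ with $1/2<\beta<\min(\alpha,3/4)$, and let $r=1/(1-\beta)\in(2,4)$. Let $u_\nu=S(t)f_\nu$. Applying \eqref{str} to $(1-\Delta)^{\beta/2}f_\nu$, and then the embedding $W^{\beta,2/\beta}\subset L^{4/\beta}$, we get
$$\|u_\nu\|_{L^r([-\pi,\pi],L^{4/\beta})}\lesssim\|f_\nu\|_{H^1}.$$
Put $1/a=1/2+\beta/4$ and $1/b=1/2-\beta/4$. Since $\alpha>\beta$, Sobolev's embeddings show that $K$ maps $L^{2/\beta}$ to $L^\infty$ and $W^{1,a}$ to $W^{1,b}$. With $V=K(u_1\overline{u_2})$, the Leibniz rule and H\"older's inequality give, at each time,
\begin{align*}
\|F(t)\|_{H^1}&\lesssim\|V\|_{L^\infty}\|u_3\|_{H^1}+\|\nabla V\|_{L^b}\|u_3\|_{L^{4/\beta}}\\
&\lesssim\sum_{\nu=1}^3\|f_\nu\|_{H^1}\prod_{\kappa\neq\nu}\|u_\kappa\|_{L^{4/\beta}} .
\end{align*}
Hence $\|F\|_{L^{r/2}([-\pi,\pi],H^1)}\lesssim\prod_\nu\|f_\nu\|_{H^1}$. As $1<r/2<2$, the Hausdorff--Young inequality for functions with values in a Hilbert space yields \eqref{key} with $p=(r/2)'$.
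\end{proof}

\subsection{Products of spherical harmonics}

From now on $M=\Sp^4$. We recall some classical facts (see \cite[Chapter 1]{DX}). Let $\HH_n$ be the space of spherical harmonics of degree $n$, and $P_n$ the orthogonal projector onto it. On $\HH_n$ we have $-\Delta=\mu_n:=n(n+3)$. We set $\langle n\rangle=(1+\mu_n)^{1/2}$, which is comparable to $1+n$. The restrictions to the sphere of the polynomials of degree at most $n$ form the space $\HH_0\oplus\dots\oplus\HH_n$.

The kernel of $P_n$ is $Z_n(x\cdot y)$, where $Z_n=c\,(2n+3)C_n^{3/2}$, with $c>0$ a constant and $C_n^{3/2}$ the Gegenbauer polynomial. The value $Z_n(1)$ is comparable to $\langle n\rangle^3$, and by \cite[Theorem 7.32.2]{Sz}
\begin{equation}\label{geg}
|Z_n(\cos\theta)|\lesssim\min\Big(\langle n\rangle^3,\ \frac{\langle n\rangle^{3/2}}{(\sin\theta)^{3/2}}\Big),\qquad 0<\theta<\pi .
\end{equation}
Finally, by the Funk--Hecke formula, an operator with continuous kernel $G(x\cdot y)$ acts on $\HH_k$ as multiplication by
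\begin{equation}\label{FH}
\lambda_k=\frac{|\Sp^3|}{Z_k(1)}\int_0^\pi G(\cos\theta)Z_k(\cos\theta)\sin^3\theta\,d\theta .
\end{equation}

The next lemma is the bilinear bound of \cite{BGT3} in the case of $\Sp^4$. Our proof passes through an integral of three zonal harmonics, of the kind estimated in \cite[Section 3.2]{GP} for the quadratic equation.

\begin{lemma}\label{bil}
If $f\in\HH_n$, $g\in\HH_l$ and $n\leq l$, then
$$\|fg\|_{L^2}\lesssim\langle n\rangle\,\|f\|_{L^2}\|g\|_{L^2}.$$
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are real and normalized in $L^2$. Take $G=Z_nZ_l$ in \eqref{FH}. The second bound in \eqref{geg}, applied to $Z_l$ and $Z_k$, cancels the factor $\sin^3\theta$, and leaves
\begin{equation}\label{lam}
|\lambda_k|\lesssim\frac{\langle l\rangle^{3/2}}{\langle k\rangle^{3/2}}\int_0^\pi|Z_n(\cos\theta)|\,d\theta\lesssim\frac{\langle l\rangle^{3/2}}{\langle k\rangle^{3/2}}\,\langle n\rangle^2 .
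\end{equation}
Complete $f$ and $g$ to real orthonormal bases $(e_a)$ of $\HH_n$ and $(e'_b)$ of $\HH_l$. For every real $h\in L^2$,
\begin{align*}
\Big(\int fgh\Big)^2&\leq\sum_{a,b}\Big(\int e_ae'_bh\Big)^2\\
&=\iint G(x\cdot y)h(x)h(y)\,dx\,dy=\sum_k\lambda_k\|P_kh\|_{L^2}^2 .
\end{align*}
Choose $h=(1-\Delta)(fg)$. Only degrees $k\leq2l$ occur, and for these \eqref{lam} gives $|\lambda_k|\langle k\rangle^2\lesssim\langle n\rangle^2\langle l\rangle^2$. We obtain $\|fg\|_{H^1}^4\lesssim\langle n\rangle^2\langle l\rangle^2\|fg\|_{H^1}^2$, that is,
$$\|fg\|_{H^1}\lesssim\langle n\rangle\langle l\rangle .$$
On the other hand, we have Jacobi's identity
$$|\nabla(fg)|^2=g^2|\nabla f|^2+\nabla(f^2g)\cdot\nabla g .$$
Since $-\Delta g=\mu_lg$, the integral of the last term is $\mu_l\|fg\|_{L^2}^2$. Hence $\langle l\rangle\|fg\|_{L^2}\leq\|fg\|_{H^1}$, and the lemma follows.
\end{proof}

Fix $\gamma$ with $0<\gamma<\min(\alpha/2,1)$. The smoothing effect of $K$ is used only in the following lemma.

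\begin{lemma}\label{quad}
Let $h_\nu\in\HH_{n_\nu}$, $1\leq\nu\leq4$, be normalized in $L^2$, and let $m$ be the product of the two smallest of the numbers $\langle n_\nu\rangle$. Then
$$\Big|\int_{\Sp^4}K(h_1\overline{h_2})\,h_3\overline{h_4}\,dx\Big|\lesssim m^{1-\gamma}.$$
The integral vanishes if one of the degrees exceeds the sum of the other three.
\end{lemma}

\begin{proof}
The last assertion holds because $K$ is symmetric and does not raise the degree of a polynomial. For the estimate, set
$$Q(s)=\int_{\Sp^4}e^{s\Delta}(h_1\overline{h_2})\,h_3\overline{h_4}\,dx,\qquad s>0 .$$
Both $h_1\overline{h_2}$ and $h_3\overline{h_4}$ have $L^1$ norm at most $1$. Bounding the kernel of $e^{s\Delta}$ by \eqref{geg}, we get
\begin{equation}\label{Q1}
|Q(s)|\lesssim\sum_k e^{-s\mu_k}\langle k\rangle^3\lesssim1+s^{-2}.
\end{equation}

Next, $\Delta=Y_1^2+\dots+Y_{10}^2$, where the vector fields $Y_a$ generate the rotations in the ten coordinate planes of $\R^5$. Let all operators act on the finite-dimensional space $\HH_0\oplus\dots\oplus\HH_{n_1+n_2}$. There we have
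$$e^{sY_a^2}=\int_\R e^{\theta Y_a}\,\frac{e^{-\theta^2/(4s)}}{\sqrt{4\pi s}}\,d\theta,\qquad e^{s\Delta}=\lim_{k\to\infty}\big(e^{sY_1^2/k}\cdots e^{sY_{10}^2/k}\big)^k .$$
So $e^{s\Delta}$ belongs to the closed convex hull of the rotations $h\mapsto h\circ\rho$, $\rho\in SO(5)$. Consequently
\begin{equation}\label{Q2}
|Q(s)|\leq\sup_{\rho\in SO(5)}\int_{\Sp^4}|h_1\circ\rho|\,|h_2\circ\rho|\,|h_3|\,|h_4|\,dx\lesssim m .
\end{equation}
To see the last inequality, note that $h_\nu\circ\rho$ is again a normalized element of $\HH_{n_\nu}$. Split the four factors into two pairs, with the two lowest degrees in different pairs, and apply the Cauchy--Schwarz inequality and Lemma \ref{bil}.

Finally $K=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}e^{-s}e^{s\Delta}\,ds$. By \eqref{Q1} and \eqref{Q2}, the integral in the statement is bounded by a constant times
$$m^{1-\gamma}\int_0^\infty s^{\alpha-1}e^{-s}(1+s^{-2})^{\gamma}\,ds,$$
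and the last integral converges since $2\gamma<\alpha$.
\end{proof}

\subsection{The estimate on the sphere}

It remains to sum over the degrees. The counting is done by a variant of \cite[Lemma 3.2]{BGT2}.

\begin{lemma}\label{count}
Let $\varepsilon>0$. For every $L\geq1$ and every integer $A$, at most $C_\varepsilon L^\varepsilon$ pairs of nonnegative integers $(n,l)$ satisfy $\mu_n+\mu_l=A$ and
\begin{equation}\label{strip}
\min(n,l,|n-l|)\leq2L .
\end{equation}
\end{lemma}

\begin{proof}
Such pairs satisfy
$$(2n+3)^2+(2l+3)^2=4A+18,\qquad (n-l)^2+(n+l+3)^2=2A+9 .$$
It is therefore enough to count, for a given $B\geq1$, the integer solutions of $x^2+y^2=B$ with $|x|\leq7L$ and $y\geq0$. If $B\leq(7L)^4$, we use that $B$ has $O(B^{\varepsilon/4})$ representations as a sum of two squares \cite[\S18.7]{HW}. If $B>(7L)^4$, then
$$0\leq\sqrt B-y=\frac{x^2}{\sqrt B+y}<1,$$
so $y$ is determined and there are at most two solutions.
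\end{proof}

\begin{proposition}\label{sphere}
On $\Sp^4$, for every $\alpha>0$, estimate \eqref{key} holds with $p=2+8/\gamma$.
\end{proposition}

\begin{proof}
Each $F_j\in H^{-1}$ depends continuously on $(f_1,f_2,f_3)\in(H^1)^3$. By density and Fatou's lemma, we may thus assume that the $f_\nu$ are finite sums of spherical harmonics. Normalize them in $H^1$ and put $a_\nu(n)=\|P_nf_\nu\|_{H^1}$, so that $\sum_na_\nu(n)^2=1$. For $\nn=(n_1,n_2,n_3,n_4)$, let
$$w_\nn=P_{n_4}N(P_{n_1}f_1,P_{n_2}f_2,P_{n_3}f_3),\qquad \Omega(\nn)=\mu_{n_2}+\mu_{n_4}-\mu_{n_1}-\mu_{n_3}.$$
Then $F(t)=\sum_\nn e^{it\Omega(\nn)}w_\nn$, and so $F_j=\sum_{\Omega(\nn)=j}w_\nn$. By Lemma \ref{quad}, we need only keep the quadruples in which each degree is at most the sum of the other three.

Let $n'\leq n''\leq n'''$ be the increasing rearrangement of $n_1,n_2,n_3$. For $L=1,2,4,\dots$, let $\Lambda_L$ be the set of the remaining quadruples with $L/2<1+n''\leq L$. On $\Lambda_L$ we have
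\begin{equation}\label{supp}
n',n''<L,\qquad |n_4-n'''|\leq2L,\qquad n_4\leq3n''' .
\end{equation}
Since $m\leq\langle n'\rangle\langle n''\rangle$, Lemma \ref{quad} and duality give
\begin{equation}\label{w}
\|w_\nn\|_{H^1}\lesssim\langle n_4\rangle\,\frac{(\langle n'\rangle\langle n''\rangle)^{1-\gamma}}{\langle n'\rangle\langle n''\rangle\langle n'''\rangle}\prod_{\nu=1}^3a_\nu(n_\nu)\lesssim L^{-\gamma}\prod_{\nu=1}^3a_\nu(n_\nu).
\end{equation}
Set $\Lambda_{L,j}=\{\nn\in\Lambda_L:\Omega(\nn)=j\}$ and $F_j^L=\sum_{\Lambda_{L,j}}w_\nn$. We claim that
\begin{equation}\label{two}
\sum_j\|F_j^L\|_{H^1}^2\lesssim L^3,\qquad \sup_j\|F_j^L\|_{H^1}\lesssim L^{-\gamma/2}.
\end{equation}

For the first bound, note that $\Lambda_{L,j}$ has at most $3L^2$ elements with a given $n_4$. Indeed, two of $n_1,n_2,n_3$ are less than $L$, and the equation $\Omega(\nn)=j$ determines the third. Also, by \eqref{supp}, $\Lambda_L$ has at most $4L+1$ elements with given $n_1,n_2,n_3$. Orthogonality in $n_4$, the Cauchy--Schwarz inequality and \eqref{w} therefore give
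$$\sum_j\|F_j^L\|_{H^1}^2\leq3L^2\sum_{\Lambda_L}\|w_\nn\|_{H^1}^2\lesssim L^3 .$$

For the second bound, observe that on $\Lambda_L$ both pairs $(n_1,n_3)$ and $(n_2,n_4)$ satisfy \eqref{strip}. Indeed $\min(n_1,n_3)<L$; and either $n_2<L$, or $n_2=n'''$ and then $|n_2-n_4|\leq2L$. By Lemma \ref{count}, once one of the two pairs is fixed, the equation $\Omega(\nn)=j$ leaves $O(L^{\gamma/2})$ choices for the other. Let $\|f_4\|_{H^1}=1$ and $a_4(n)=\|P_nf_4\|_{H^1}$. By \eqref{w} and the Cauchy--Schwarz inequality,
\begin{align*}
|(F_j^L,f_4)_{H^1}|&\lesssim L^{-\gamma}\Big(\sum_{\Lambda_{L,j}}a_1(n_1)^2a_3(n_3)^2\Big)^{1/2}\Big(\sum_{\Lambda_{L,j}}a_2(n_2)^2a_4(n_4)^2\Big)^{1/2}\\
&\lesssim L^{-\gamma}L^{\gamma/2}.
\end{align*}
This proves \eqref{two}.

With $p=2+8/\gamma$, the two bounds combine to give
$$\sum_j\|F_j^L\|_{H^1}^p\lesssim L^{3-(p-2)\gamma/2}=L^{-1}.$$
Since $F_j=\sum_LF_j^L$ and the dyadic series $\sum_LL^{-1/p}$ converges, \eqref{key} follows from Minkowski's inequality.
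\end{proof}

Propositions \ref{general} and \ref{sphere}, together with Theorem \ref{abstract}, prove Theorem \ref{main}.

\end{document}
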